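\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\BP}{\mathbf{BP}}

\title{Square values of monic quadratic polynomials over $p$-adic meromorphic functions, by Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pasten proved that a monic quadratic polynomial over the field of $p$-adic meromorphic functions which takes square values at $35$ constants is a square or has constant coefficients. We give a short proof, by applying Liouville's theorem to one auxiliary function. It uses no Nevanlinna theory, no Picard theorem for curves and no geometry of surfaces. It also replaces $35$ by $7$, and we show that $7$ is best possible.
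\end{abstract}

\tableofcontents

\section{Introduction}

By the negative solution of Hilbert's Tenth Problem, solvability of diophantine equations over $\Z$ is undecidable. B\"uchi saw that the same would hold for systems of diagonal quadratic equations if the following question had a positive answer for $A=\Z$ (see \cite{Lipshitz}).

\begin{problem}[$\BP(A)$]
Let $A$ be a commutative ring of characteristic zero. Is there an $M$ such that every solution in $A$ of
$$
x_{n+2}^2-2x_{n+1}^2+x_n^2=2,\qquad n=1,\ldots,M-2,
$$
satisfies $x_n^2=(\nu+n)^2$ for some $\nu\in A$ and all $n$? When $A$ is a ring of functions, solutions with all $x_n$ constant are disregarded.
\end{problem}

These equations say that $x_n^2=P(n)$ for a monic quadratic $P\in A[X]$. So one is led to ask at how many constants such a polynomial can take square values.

Vojta \cite{Vojta} solved B\"uchi's problem for complex meromorphic functions and for function fields of characteristic zero, using a symmetric differential on the surfaces defined by the equations. Pheidas and Vidaux \cite{PV} introduced another method for rational functions, in which a count of zeros and poles forces a differential equation. Pasten \cite{Pasten} carried their method over to $p$-adic meromorphic functions and to arbitrary sets of $35$ constants. Writing $P=(X+f)^2-g$, he proves that $g'^2-4f'^2g=0$ through a series of Nevanlinna estimates, starting from the Second Main Theorem. He excludes the degenerate cases by Berkovich's Picard theorem for elliptic curves. The Pheidas--Vidaux method was also used by An and Wang \cite{AW} for the polynomials $(X+f)^k-g$, and there are further generalizations in \cite{AHW} and, for function fields, in \cite{Powers}. (We have not consulted the texts of \cite{AW,AHW}; our description of \cite{AW} follows \cite{Powers}.)

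Here we prove Pasten's theorem without counting zeros or poles. If $P(a_i)=h_i^2\neq0$ for seven constants $a_i$, then a single algebraic identity shows both that
$$
W=\frac{g'^2-4f'^2g}{h_1\cdots h_7}
$$
is entire and that it tends to zero at infinity. Hence $W=0$.

The function $W$ comes from earlier work. Its numerator is the function $\Delta$ of \cite[Section 4]{Pasten}. Division by the $h_i$ is Vojta's idea: up to a constant, $W\,dz^2$ is the pull-back of the differential $\omega_7$ which \cite[Section 5]{Pasten} constructs, following \cite{Vojta}, in its treatment of number fields and function fields. Our simplification rests on two observations.
\begin{itemize}
\item The numerator is a resultant of binary forms. So $X=\infty$ counts as an eighth square value, poles can be scaled away, and $W$ can be computed in coordinates adapted to the two smallest values.
\item The degenerate case, where $P$ has a constant root, is excluded by applying the same differential equation to a second polynomial. This replaces Berkovich's theorem.
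\end{itemize}

\section{Main results}

We write $\Acal_p$ for the ring of power series in $z$ that converge on all of $\C_p$, and $\Mcal_p$ for its field of fractions. As in \cite{Pasten}, everything holds with the same proofs over any algebraically closed field of characteristic zero that is complete for a non-trivial non-Archimedean absolute value.

\subsection{Representation of squares}

The next statement, with $35$ in place of $7$, is \cite[Theorem 2.1]{Pasten}.

\begin{theorem}\label{Main}
Let $P=X^2+uX+v$ with $u,v\in\Mcal_p$. Suppose that there are $7$ distinct $a\in\C_p$ for which $P(a)$ is a square in $\Mcal_p$. Then $u$ and $v$ are both constant, or $P=(X+u/2)^2$.
\end{theorem}

\begin{corollary}\label{Buchi}
Both $\BP(\Acal_p)$ and $\BP(\Mcal_p)$ hold with $M=7$.
\end{corollary}

The proofs are in Section \ref{SecMain}. For the consequences of the corollary in logic, see \cite[Section 2.4]{Pasten}.

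\subsection{Optimality of the bound}

\begin{proposition}\label{Sharp}
Theorem \ref{Main} is false with $6$ in place of $7$.
\end{proposition}

An example is given in Section \ref{SecSharp}. We do not claim that $7$ is optimal in Corollary \ref{Buchi}, where the constants are consecutive integers.

\section{Some facts on $p$-adic functions and resultants}

For $r>0$ and $f=\sum c_nz^n\in\Acal_p$, put $|f|_r=\max_n|c_n|_pr^n$. We use two basic facts of $p$-adic analysis (see \cite{Cherry,Robert}):
\begin{itemize}
\item $|\cdot|_r$ is a non-Archimedean absolute value on $\Acal_p$, so it extends to $\Mcal_p$;
\item an element of $\Mcal_p$ with no pole in $\C_p$ belongs to $\Acal_p$.
\end{itemize}
We need \emph{Liouville's theorem} only in the following form, which is immediate from the definition: if $f\in\Acal_p$ and $|f|_r\to0$ as $r\to\infty$, then $f=0$. We also have
\begin{equation}\label{der}
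|f'|_r\le |f|_r/r\qquad(f\in\Mcal_p).
\end{equation}
For entire $f$ this holds because $|n|_p\le1$, and the quotient rule gives the general case.

Write $[f,g]=fg'-f'g$. For a form $Q=AX^2+BXY+CY^2$ over $\Mcal_p$, put
$$
\Delta(Q)=[A,C]^2-[A,B][B,C].
$$
This is the classical formula for the resultant of $Q$ and $Q'=A'X^2+B'XY+C'Y^2$.

\begin{lemma}\label{Inv}
\begin{enumerate}
\item For $t\in\Mcal_p$ we have $\Delta(tQ)=t^4\Delta(Q)$.
\item A linear substitution in $X,Y$ with coefficients in $\C_p$ and determinant $d$ multiplies $\Delta(Q)$ by $d^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from $[tf,tg]=t^2[f,g]$. The substitution in Item (2) commutes with $Q\mapsto Q'$, so this item is the usual invariance of the resultant. Indeed, if $Q=\ell_1\ell_2$ and $Q'=m_1m_2$ are factorizations into linear forms over an algebraic closure, the resultant is the product of the four determinants $\det(\ell_i,m_j)$, and each is multiplied by $d$.
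\end{proof}

\section{Proof of Theorem \ref{Main} (Seven Values)}\label{SecMain}

\begin{lemma}\label{Key}
Let $Q$ be a binary quadratic form over $\Mcal_p$, and let $e_0,\ldots,e_7\in\C_p^2$ be pairwise linearly independent. If $Q(e_i)=h_i^2$ with $h_i\in\Mcal_p$ for each $i$, then $\Delta(Q)=0$.
\end{lemma}

\begin{proof}
For any $i\ne j$ we can write
$$
Q(Xe_i+Ye_j)=h_i^2X^2+B_{ij}XY+h_j^2Y^2.
$$
Any third vector is $e_k=\alpha e_i+\beta e_j$, with non-zero constants $\alpha,\beta$ depending on $i,j,k$. Hence
\begin{equation}\label{three}
h_k^2=\alpha^2h_i^2+\alpha\beta B_{ij}+\beta^2h_j^2.
\end{equation}
Put $d_{ij}=\det(e_i,e_j)$. Computing $\Delta$ in the basis $e_i,e_j$, we get from Lemma \ref{Inv}(2) that $d_{ij}^4\Delta(Q)=h_ih_jN_{ij}$, where
$$
N_{ij}=4h_ih_j[h_i,h_j]^2+(h_iB_{ij}'-2h_i'B_{ij})(h_jB_{ij}'-2h_j'B_{ij}).
$$
If some $h_i$ is the zero function, we are done. Otherwise, for every choice of $i\ne j$,
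\begin{equation}\label{W}
W:=\frac{\Delta(Q)}{h_0h_1\cdots h_7}=\frac{N_{ij}}{d_{ij}^4\prod_{l\ne i,j}h_l}.
\end{equation}

\emph{The function $W$ has no pole.} Fix $c\in\C_p$. By Lemma \ref{Inv}(1), $W$ does not change if we multiply every $h_i$ by $(z-c)^m$ and $Q$ by $(z-c)^{2m}$, with $m\in\Z$. So we may assume that the $h_i$ are regular at $c$ and do not all vanish there. By \eqref{three}, the $B_{ij}$ are then regular at $c$, and hence so are the $N_{ij}$. If three functions $h_i,h_j,h_k$ vanished at $c$, then \eqref{three} would give first $B_{ij}(c)=0$ and then $h_l(c)=0$ for all $l$. Thus we can choose $i\neq j$ with $h_l(c)\ne0$ for all $l\ne i,j$, and \eqref{W} shows that $W$ is regular at $c$.

\emph{The function $W$ tends to zero.} Fix $r>0$. Let $|h_i|_r\le|h_j|_r\le|h_k|_r=H$ be the three smallest of the eight numbers $|h_l|_r$. By \eqref{three} we have $|B_{ij}|_r\le KH^2$. The constant $K\ge1$ can be taken independent of $r$, since there are finitely many triples $i,j,k$. Now \eqref{der} gives $|N_{ij}|_r\le K^2H^6/r^2$, while each of the six $h_l$ with $l\ne i,j$ has $|h_l|_r\ge H$. By \eqref{W},
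$$
|W|_r\le \frac{K^2}{\delta^4r^2},\qquad\text{where }\delta=\min_{m\ne n}|d_{mn}|_p>0.
$$

By Liouville's theorem, $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $a_1,\ldots,a_7$ be the given constants. Lemma \ref{Key} applies to $Q=X^2+uXY+vY^2$ with $e_0=(1,0)$ and $e_i=(a_i,1)$, and it gives
\begin{equation}\label{ode}
v'^2-uu'v'+u'^2v=0.
\end{equation}
If $u'=0$ then $v'=0$, so $u$ and $v$ are constant.

Suppose that $u'\ne0$. Then \eqref{ode} says that $\xi=-v'/u'$ is a root of $P$. Differentiating $\xi^2+u\xi+v=0$ and using $u'\xi+v'=0$, we get
$$
(2\xi+u)\,\xi'=0.
$$
If $2\xi+u=0$, then $\xi$ is a double root and $P=(X+u/2)^2$.

Otherwise $\xi$ is constant and $P=(X-\xi)(X-\eta)$, with $\eta'=-u'\ne0$. At least six of the $a_i$ differ from $\xi$, and for these $a_i-\eta=P(a_i)/(a_i-\xi)$ is a square in $\Mcal_p$. So the polynomial $X^2-\eta$ takes square values at the corresponding constants $\pm\sqrt{a_i}$, of which there are at least eleven. Therefore \eqref{ode} also holds with $(0,-\eta)$ in place of $(u,v)$. This gives $\eta'^2=0$, a contradiction.
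\end{proof}

\begin{proof}[Proof of Corollary \ref{Buchi}]
Let $A$ be $\Acal_p$ or $\Mcal_p$, and let $x_1,\ldots,x_7\in A$ be a solution with some $x_n$ non-constant. The sequence $x_n^2-n^2$ has second difference zero, so $x_n^2=n^2+un+v$ with $u,v\in A$ not both constant. By Theorem \ref{Main}, $x_n^2=(n+u/2)^2$.
\end{proof}

\section{Proof of Proposition \ref{Sharp} (Six Values)}\label{SecSharp}

Put $s=(z-z^{-1})/2$ and $t=(z+z^{-1})/2$, so that $1+s^2=t^2$. Consider
$$
P=X^2+\frac{1+X}{2}\,s^2+\frac{1-X}{2}\,s^{-2}.
$$
Its coefficients $u=(s^2-s^{-2})/2$ and $v=(s^2+s^{-2})/2$ both have a pole of order two at $z=0$. Hence they are not constant, and $u^2\ne4v$, so $P$ is not a square.

We have $P(1)=t^2$ and $P(-1)=(t/s)^2$. The equation $a^4=1-a^2$ has four distinct roots, none equal to $\pm1$. For such a root, choose $\lambda,\mu\in\C_p$ with $\lambda^2=(1+a)/2$ and $\mu^2=(1-a)/2$. Then $(2\lambda\mu)^2=a^4$, so we may fix the sign of $\mu$ to have $2\lambda\mu=a^2$. This gives
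$$
P(a)=(\lambda s+\mu s^{-1})^2.
$$
Thus $P$ takes square values at six distinct constants. \qed

\begin{thebibliography}{9}

\bibitem{AHW} T. T. H. An, H.-L. Huang and J. T.-Y. Wang, \emph{Generalized B\"uchi's problem for algebraic functions and meromorphic functions}, Math. Z. \textbf{273} (2013), 95--122.

\bibitem{AW} T. T. H. An and J. T.-Y. Wang, \emph{Hensley's problem for complex and non-Archimedean meromorphic functions}, J. Math. Anal. Appl. \textbf{381} (2011), 661--677.

\bibitem{Cherry} W. Cherry, \emph{Lectures on non-Archimedean function theory}, arXiv:0909.4509.

\bibitem{Lipshitz} L. Lipshitz, \emph{Quadratic forms, the five square problem, and diophantine equations}, in: The Collected Works of J. Richard B\"uchi, Springer, 1990, 677--680.

\bibitem{Pasten} H. Pasten, \emph{Representation of squares by monic second degree polynomials in the field of $p$-adic meromorphic functions}, Trans. Amer. Math. Soc. \textbf{364} (2012), 417--446. Numbering follows arXiv:1003.1969 (March 2010).

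\bibitem{Powers} H. Pasten, \emph{Representation of powers by polynomials over function fields and a problem of Logic}, arXiv:1107.4019.

\bibitem{PV} T. Pheidas and X. Vidaux, \emph{The analogue of B\"uchi's problem for rational functions}, J. London Math. Soc. \textbf{74} (2006), 545--565; corrigendum, \textbf{82} (2010), 273--278.

\bibitem{Robert} A. M. Robert, \emph{A Course in $p$-adic Analysis}, Graduate Texts in Mathematics \textbf{198}, Springer, 2000.

\bibitem{Vojta} P. Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem}, Contemp. Math. \textbf{270}, Amer. Math. Soc., 2000, 261--274.

\end{thebibliography}

\end{document}
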